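\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\n}{\mathrm n}
\newcommand{\f}{\mathrm f}
\newcommand{\g}{\mathsf g}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1. #2.}}

\begin{document}
\title{Coulomb flows with time-varying weights\\ and unbounded influence kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the mean field limit for Coulomb particles whose weights evolve through an odd influence kernel with a singularity $|x|^{-\alpha}$. This extends a theorem of Ben-Porat, Carrillo and Jabin on Schwartz kernels. For the gradient flow in dimension three we cover the whole locally integrable range $\alpha<3$, on every bounded time interval, for a class of data that includes independent samples. Every particle then stays within $N^{-1/3+o(1)}$ of its characteristic. In any dimension $d\ge3$, for comparable weights and vanishing initial modulated energy, we reach $\alpha<(d-1)/2$ for gradient flows and $\alpha<(d-2)/2$ for conservative flows. In odd dimensions the last exponent is sharp for the convergence of the modulated energy.
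\end{abstract}

\section{Introduction}

This paper concerns the particle approximation of the equation
\begin{equation}\label{pde}
\partial_t\mu-\dv(\mu\,\J\nabla V\star\mu)=\mu\,S\star\mu,\qquad \mu(0)=\mu_0,
\end{equation}
in $\R^d$, $d\ge3$, when both the potential $V$ and the influence kernel $S$ are singular. The positions and weights of the particles solve
\begin{equation}\label{ode}
\dot x_i=-\frac1N\sum_{j\ne i}m_j\J\nabla V(x_i-x_j),\qquad
\dot m_i=\frac1N\sum_{j\ne i}m_im_jS(x_i-x_j).
\end{equation}
The initial positions $x_i^0$ are distinct, and the initial weights $m_i^0$ are positive with sum $N$. In opinion dynamics, $S$ is the rate at which influence passes from one agent to another \cite{MPP}. One wants to show that $\mu_N=\frac1N\sum_im_i\delta_{x_i}$ converges to $\mu$.

For Lipschitz kernels this is due to Pouradier Duteil \cite{PD}. The attractive Coulomb force on the line is treated in \cite{BCG}, and bounded discontinuous kernels are treated for a related model in \cite{BCH}. The closest work is that of Ben-Porat, Carrillo and Jabin \cite{BCJ}. It builds on the modulated energy
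\[
\E_N(t)=\iint_{x\ne y}V(x-y)\,d(\mu_N-\mu)(x)\,d(\mu_N-\mu)(y)
\]
of Duerinckx and Serfaty \cite{Du,Se}, and on \cite{BJW}. Its main result, \cite[Theorem 1.2]{BCJ}, states that if $V$ is the Coulomb potential, $S$ is an odd Schwartz function, the weights are bounded and $\E_N(0)\to0$, then $\mu_N(t)\to\mu(t)$ weakly. In all of these works $S$ is bounded.

An unbounded $S$ makes the weight of a particle sensitive to its nearest neighbours, so some control of the configuration at the scale $N^{-1/d}$ is needed. For constant equal weights, the sharp energy rate $N^{-2/d}$ \cite{RS} and the estimates for bounded densities in \cite{JQWZ} control averages over the particles. Nguyen and Serfaty \cite{NS} obtain pointwise microscopic control for very general forces. For the Coulomb singularity with $d\ge3$, their result holds for a short time and for initially separated particles.

Our hypotheses are the following.
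\begin{itemize}
\item (\textbf{H1}-i) $V=c_d|x|^{2-d}$ with $-\Delta V=\delta_0$, and $\J$ is the identity or an antisymmetric matrix.
\item (\textbf{H1}-ii) $S\in C^2(\R^d\setminus\{0\})$ is odd, and for some $0\le\alpha<d$,
\[
|x|^k|\nabla^kS(x)|\le C_S\min\{|x|^{-\alpha},|x|^{-d-1}\},\qquad k=0,1,2.
\]
\item (\textbf{H2}) $\mu_0$ is a Lipschitz, compactly supported probability density.
\end{itemize}

\begin{thm}\label{thm:pde}
Assume (\textbf{H1})--(\textbf{H2}). There is $T_*\in(0,\infty]$ such that, for each $T<T_*$, equation \eqref{pde} has exactly one solution by probability densities that is Lipschitz and compactly supported on $[0,T]\times\R^d$. If $\J=\Id$ or $\alpha=0$, then $T_*=\infty$.
\end{thm}

We fix $T<T_*$. Put $\sigma=d-1$ if $\J=\Id$, and $\sigma=d-2$ if $\J$ is antisymmetric.

\begin{thm}\label{thm:A}
Assume (\textbf{H1})--(\textbf{H2}), $m_i^0\le M$ and $\E_N(0)\to0$. Assume also one of the following:
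\begin{enumerate}
\item[(a)] $\alpha<\sigma/2$ and $m_i^0\ge1/M$;
\item[(b)] $\alpha=0$;
\item[(c)] $\J=\Id$ and $0<\alpha<1$.
\end{enumerate}
Then for large $N$ the solution of \eqref{ode} exists on $[0,T]$, and
\[
\sup_{t\le T}|\E_N(t)|\le C\big(|\E_N(0)|+N^{-\gamma}\big).
\]
Here $\gamma=2/d$ in cases (a) and (b), and $\gamma=\min\{2/d,(1-\alpha)/\alpha\}$ in case (c). Moreover $\mu_N(t)\to\mu(t)$ weakly, uniformly on $[0,T]$.
\end{thm}

Case (b) contains \cite[Theorem 1.2]{BCJ}, since particles of weight zero can be deleted and the constant in $V$ can be changed by rescaling time.

Our main result removes the restriction on $\alpha$ for the three-dimensional gradient flow. Fix a smooth radial probability density $\eta$ supported in $B(0,1/2)$, and put
\[
\eta_r=r^{-d}\eta(\cdot/r),\qquad a=N^{-1/d}.
\]
Let $(\bar x_i,\bar m_i)$ start from $(x_i^0,m_i^0)$ and solve the mean field equations $\dot{\bar x}_i=-\J\nabla V\star\mu(\bar x_i)$ and $\dot{\bar m}_i=\bar m_i\,S\star\mu(\bar x_i)$.

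\begin{thm}\label{thm:B}
Assume (\textbf{H1})--(\textbf{H2}) with $d=3$, $\J=\Id$ and any $\alpha<3$. For every $\kappa>0$ there is $\e_0=\e_0(\alpha,\kappa)>0$ with the following property. Suppose that $1/M\le m_i^0\le M$, $|x_i^0|\le M$ and
\begin{equation}\label{init}
\|\nabla V\star\eta_a\star(\mu_N(0)-\mu_0)\|_\infty\le N^{-1/3+\e_0}.
\end{equation}
Then for large $N$ and all $t\in[0,T]$,
\begin{gather*}
\max_i|x_i-\bar x_i|+W_1(\mu_N,\mu)+\|\nabla V\star\eta_a\star(\mu_N-\mu)\|_\infty\le N^{-1/3+\kappa},\\
\max_i|m_i-\bar m_i|\le N^{-\min\{1,3-\alpha\}/3+\kappa},\qquad
\min_{i\ne j}|x_i-x_j|\ge N^{-1/3-\kappa}t^{1/3},\\
|\E_N(t)|\le C\big(|\E_N(0)|+N^{-2/3}\big).
\end{gather*}
\end{thm}

No initial separation and no initial energy bound is assumed. Condition \eqref{init} holds almost surely for independent samples (Proposition \ref{prop:iid}). The exponent $1/3$ for the Wasserstein distance $W_1$ is optimal, because a measure with $N$ atoms lies at distance at least $cN^{-1/3}$ from a bounded density.

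The condition $\E_N(0)\to0$ alone does not give the full range for every $\J$.

\begin{prop}\label{prop:C}
In each case below there are $S$ and $\mu_0$ satisfying (\textbf{H1})--(\textbf{H2}), and data along a sequence $N\to\infty$ with $m_i^0\le M$ and $\E_N(0)\to0$, for which the stated failure occurs.
\begin{enumerate}
\item[(i)] Let $\J$ be antisymmetric and not invertible (automatic for odd $d$), and let $(d-2)/2<\alpha<d$. Then $\E_N(t)\to\infty$ for all $t\in(0,T]$, although all $m_i^0=1$.
\item[(ii)] Let $\J=0$ and $d-1<\alpha<d$. Then for all small $t>0$, $\mu_N(t)$ does not converge weakly to $\mu(t)$.
\end{enumerate}
\end{prop}

Two questions remain open. We do not know whether Theorem \ref{thm:B} has an analogue for $d\ge4$ or for conservative flows. We also do not know the best exponent in Theorem \ref{thm:A} for the gradient flow.

Section 2 fixes notation and explains the method. Sections 3 and 4 deal with the well posedness of \eqref{pde} and \eqref{ode}. Theorem \ref{thm:A} is proved in Section 5, Theorem \ref{thm:B} in Section 6, and Proposition \ref{prop:C} in Section 7.

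\section{Preliminaries}

Constants in $\lesssim$ and $O(\cdot)$ may depend on the kernels, $\mu$, $T$, $M$ and fixed exponents. They never depend on $N$.

\subsection{The trajectories and the mean field equation}

Write $w_i=m_i/N$, $r_{ij}=|x_i-x_j|$ and $V_{ij}=V(x_i-x_j)$. System \eqref{ode} has a unique maximal solution. The weights stay positive, and $\sum w_i=1$ because $S$ is odd. The solution can be continued as long as $\min r_{ij}$ is bounded below.

Put $u=-\J\nabla V\star\mu$ and $\phi=S\star\mu$. Let $\iota=1$ if $\J=\Id$ and $\iota=0$ otherwise, so that $\dv u=\iota\mu$. The functions $u,\phi,\nabla u,\nabla\phi$ are bounded and continuous, and $|\nabla\phi|\lesssim(1+|x|)^{-1}$. A \emph{characteristic} is a solution of $\dot z=u(t,z)$. We set $\bar M=2Me^{T\|\phi\|_\infty}$ and $\nu=\mu_N-\mu$. Then
\begin{equation}\label{err}
\dot x_i=u(x_i)+\J E_i,\qquad \dot w_i=w_i(\phi(x_i)+s_i),
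\end{equation}
where
\[
E_i=-\int_{y\ne x_i}\nabla V(x_i-y)\,d\nu(y),\qquad s_i=\int_{y\ne x_i}S(x_i-y)\,d\nu(y).
\]

\subsection{Near and far parts of the kernels}

Fix a smooth radial $\zeta$ with $\mathbf 1_{B(0,1)}\le\zeta\le\mathbf 1_{B(0,2)}$, and put
\[
V^\f=V\star\eta_a\star\eta_a,\qquad V^\n=V-V^\f,\qquad S^\n=\zeta(4\,\cdot/a)S,\qquad S^\f=S-S^\n.
\]
By Newton's theorem, $\nabla V^\n=q(|x|/a)\nabla V$, where $q$ is continuous and nonincreasing, $q(0)=1$, and $q=0$ on $[1,\infty)$. Thus $0\le V^\n\le V\mathbf 1_{B(0,a)}$. Fix $c_0\in(0,1/2)$ with $q(2c_0)\ge1/2$.

Let $[g](x)$ be the essential supremum of $|g|$ on $B(x,a)$. Then
\[
[\nabla^kV^\f]\lesssim(a+|x|)^{2-d-k},\qquad[\nabla^kS^\f]\lesssim(a+|x|)^{-\alpha-k}\qquad(k\le2).
\]
Also $[g_1\star g_2]\le|g_1|\star[g_2]$, and for continuous $g$,
\begin{equation}\label{loc}
\sup_{B(x,a/2)}|g|\le\eta_a\star[g](x).
\end{equation}

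We use Hardy's inequality $\|g/|x-z|\|_2\lesssim\|\nabla g\|_2$ on $\dot H^1(\R^d)$, and its fractional form \cite{SW}. The latter states that in $\R^3$, for $0<s<3/2$ and $I_sg=|\cdot|^{s-3}\star g$,
\begin{equation}\label{hardy}
\big\||x-z|^{-s}I_sg\big\|_2+\big\|I_s(|x-z|^{-s}g)\big\|_2\le C_s\|g\|_2.
\end{equation}

\subsection{Comments on the method}

\textbf{The source term.} For smooth $S$ the source contributes a term to $\frac d{dt}\E_N$ that is essentially quadratic in $\nu$. For singular $S$ it is a three-body term, and one must limit the mass in small balls. The energy gives a bound of order $r^{(d-2)/2}$ for a ball of radius $r$, apart from its heaviest particle. For the gradient flow, a virial argument using the dissipation improves this to $r^{(d-1)/2}$. These are the exponents of Theorem \ref{thm:A}.

\textbf{Localization by reweighting.} To go further we use the modulated energy of $\theta\nu$, where $\theta$ is a power weight centred on a characteristic and $\theta^2$ is barely integrable at the centre. This is again the modulated energy of a weighted configuration. Bounding it for all centres controls $\nu$ almost down to the scale $a$. The price is an energy flux, which we absorb in the dissipation.

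Local energy estimates of this type go back to the study of infinite particle systems; see Fritz \cite{Fr}. The dissipation is used to absorb a different error in \cite{JQWZ}. The splitting into near and far parts is in the spirit of \cite{BJW,BCJ}.

\textbf{The role of the dimension.} If the localization scale is $La$, the energy allows about $L^{d/2}$ particles in a ball of radius $a$. The flux estimate tolerates about $L^2$. Thus there is room when $d=3$.

\section{The well posedness of the mean field equation}

This section proves Theorem \ref{thm:pde}.

\subsection{Existence}

We use \cite[Theorem 1.1]{BCJ}. It states that for odd Schwartz $S$, under (\textbf{H1}-i) and (\textbf{H2}), equation \eqref{pde} has on every $[0,T]$ a compactly supported solution in $C_tL^p\cap L^\infty_tW^{1,p}$ for all $p<\infty$. Let $\mu_k$ be this solution for $S_k=\eta_{1/k}\star(\zeta(\cdot/k)S)$. Note that $S_k\to S$ in $L^1$ and $\|S_k\|_1\le\|S\|_1$.

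\step1{Uniform bounds} The field $u_k$ is Lipschitz, and along its characteristics
\begin{equation}\label{ric}
\tfrac d{dt}\mu_k=\mu_k(\phi_k-\iota\mu_k).
\end{equation}
In particular $\mu_k(t)$ is a Lipschitz probability density. We have $\|\phi_k\|_\infty\le\||S|\star\mu_k\|_\infty\lesssim\|\mu_k\|_\infty^{\alpha/d}$. Hence $\|\mu_k(t)\|_\infty\le Y(t)$, where
\[
\dot Y=CY^{1+\alpha/d}-\iota Y^2,\qquad Y(0)=\|\mu_0\|_\infty.
\]
Let $T_*$ be the lifespan of $Y$. It is infinite if $\iota=1$ or $\alpha=0$. For $T<T_*$, the functions $\mu_k,u_k,\phi_k$ and the supports of $\mu_k$ are bounded uniformly in $k$.

\step2{Lipschitz bounds and passage to the limit} Let $\Lambda=\|\nabla\mu_k\|_\infty$. Then $\|\nabla\phi_k\|_\infty\le\|S\|_1\Lambda$, and the usual logarithmic estimate for $\nabla^2V\star\mu_k$ gives $\|\nabla u_k\|_\infty\lesssim\log(e+\Lambda)$. Applying \eqref{ric} to the difference quotient of $\mu_k$ along two characteristics gives
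\[
\Lambda(t)\le\Lambda(0)+C\int_0^t\Lambda\log(e+\Lambda).
\]
So $\nabla\mu_k$, and by the equation $\partial_t\mu_k$, are uniformly bounded. A subsequence converges uniformly, and its limit solves \eqref{pde}.

\subsection{Uniqueness}

For two solutions put $H=V\star(\mu^1-\mu^2)$. Since $S$ is odd,
\[
\frac12\frac d{dt}\|\nabla H\|_2^2=\int\big(u^2\cdot\nabla H+\phi^2H-S\star(\mu^1H)\big)(-\Delta H)-\int\mu^1\J\nabla H\cdot\nabla H,
\]
where $u^2,\phi^2$ are the fields of $\mu^2$. The last term is nonpositive. Integration by parts and Hardy's inequality bound the rest by $C\|\nabla H\|_2^2$. Hence $H=0$.\qed

\section{Well posedness and concentration for the ODE system}

\begin{prop}\label{prop:ode}
The solution of \eqref{ode} is global if $\J=\Id$. It is also global if the numbers $S(x_i-x_j)$ stay bounded along it, in particular if $\alpha=0$.
\end{prop}

\begin{proof}
Let $\J=\Id$, suppose that the lifespan is finite, and let $\delta_k(t)$ be the least diameter of a set of $k$ particles. If $x_i,x_j$ realize the diameter of a set $A$, then $(x_i-x_j)\cdot(x_i-x_l)\ge0$ for all $x_l\in A$, and likewise with $i,j$ exchanged. So the forces inside $A$ do not decrease its diameter. In particular $\delta_N$ is bounded below.

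Suppose that $\delta_{k+1}\ge\delta>0$ throughout the lifespan. If $|A|=k$ and $\operatorname{diam}A\le\delta/4$, all other particles are at distance at least $3\delta/4$ from the convex hull of $A$. Then $\frac d{dt}\operatorname{diam}A\ge-C\delta^{-d}\operatorname{diam}A$ almost everywhere, so $\delta_k$ is bounded below. By induction $\delta_2$ is bounded below, a contradiction.

Now let $\J$ be antisymmetric and $|S(x_i-x_j)|\le C$. Then $w_i\ge e^{-Ct}w_i(0)$, and $\sum_{i\ne j}w_iw_jV_{ij}$ grows at most like $e^{2Ct}$. This excludes collisions.
\end{proof}

The next lemma says that a concentrated group of repelling particles produces large forces.

\begin{lem}\label{lem:vir}
Let $K=V$ or $K=V^\n$, and put $v_i=-\sum_{j\ne i}w_j\nabla K(x_i-x_j)$. Let $\chi_i\ge0$. Let $B$ be a closed ball of radius $r$, with $r\le c_0a$ if $K=V^\n$. Then
\[
\frac1r\sum_{\substack{i\ne j\\x_i,x_j\in B}}\chi_iw_iw_jV_{ij}\lesssim\sum_i\chi_iw_i|v_i|+\sum_{i\ne j}|\chi_i-\chi_j|\,w_iw_j|\nabla K(x_i-x_j)|.
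\]
\end{lem}

\begin{proof}
Let $x_0$ be the centre of $B$, and let $\Psi$ be the gradient of the convex function $(r^2+|x-x_0|^2)^{1/2}$. Then $|\Psi|\le1$ and $(\Psi(x)-\Psi(y))\cdot(x-y)\ge0$. For $x,y\in B$ this product is at least $c|x-y|^2/r$. With $\Psi_i=\Psi(x_i)$,
\[
\sum_i\chi_iw_i\Psi_i\cdot v_i=-\frac14\sum_{i\ne j}w_iw_j\big((\chi_i+\chi_j)(\Psi_i-\Psi_j)+(\chi_i-\chi_j)(\Psi_i+\Psi_j)\big)\cdot\nabla K(x_i-x_j).
\]
The vector $-\nabla K(x)$ is a nonnegative multiple of $x$, with factor at least $c|x|^{-d}$ for $|x|\le2r$. So all terms containing $\chi_i+\chi_j$ are nonnegative, and we keep those with $x_i,x_j\in B$.
\end{proof}

\section{The mean field limit}

In Sections 5.1 and 5.2, either $\theta=1$, or $\J=\Id$ and
\begin{equation}\label{theta}
\theta=\rho^{-b},\qquad\rho(t,x)=(\ell^2+|x-z(t)|^2)^{1/2},
\end{equation}
where $\ell\ge a$, $1<b<3/2$ and $z$ is a characteristic. Constants do not depend on $\ell$ or $z$. When $\theta=1$, terms containing $1/\rho$ are omitted. Put
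\[
\lambda=\theta\nu,\quad\theta_i=\theta(x_i),\quad p_i=\theta_iw_i,\quad\E^\theta=\iint_{x\ne y}V(x-y)\,d\lambda\,d\lambda,\quad h_i=\int_{y\ne x_i}V(x_i-y)\,d\lambda(y).
\]

\subsection{Time derivative of the modulated energy}

Let $\psi=\phi+(\partial_t+u\cdot\nabla)\log\theta$. In case \eqref{theta}, $\psi=\phi-b(x-z)\cdot(u(x)-u(z))/\rho^2$. In both cases
\begin{equation}\label{psi}
|\psi|\lesssim1,\qquad[\nabla\psi]\lesssim\rho^{-1}+(1+|x|)^{-1}.
\end{equation}
For a kernel $K$ put
\[
k_K(x,y)=K(x-y)\nabla\log\theta(x)+\Big(1-\frac{\theta(x)}{\theta(y)}\Big)\nabla K(x-y).
\]

\begin{prop}\label{prop:der}
Let $D=\iota\sum_iw_i\theta_i^2|E_i|^2$ and $Z_i=\int_{y\ne x_i}k_V(x_i,y)\,d\lambda(y)$, so that $Z_i=0$ if $\theta=1$. Then
\[
\frac d{dt}\E^\theta+D\le\D^1+\D^2+\sum_iw_i|Z_i|^2,
\]
where
\[
\D^1=\iint_{x\ne y}\big((u(x)-u(y))\cdot\nabla V(x-y)+2\psi(x)V(x-y)\big)\,d\lambda\,d\lambda,\qquad\D^2=2\sum_ip_is_ih_i.
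\]
\end{prop}

\begin{proof}
Put $h_i'=\int_{y\ne x_i}\nabla V(x_i-y)\,d\lambda(y)$. Then
\[
\frac d{dt}\E^\theta=2\sum_i(\dot p_ih_i+p_i\dot x_i\cdot h_i')-2\int V\star\lambda\;\partial_t(\theta\mu).
\]
We have $\partial_t(\theta\mu)+\dv(u\theta\mu)=\psi\theta\mu$. By \eqref{err}, $\dot p_i=p_i(\psi(x_i)+s_i+\J E_i\cdot\nabla\log\theta(x_i))$. The terms containing $u$ and $\psi$ add up to $\D^1$, and those containing $s_i$ give $\D^2$. What remains is
\[
2\sum_ip_i\J E_i\cdot(h_i\nabla\log\theta(x_i)+h_i')=2\sum_iw_i\theta_i\J E_i\cdot(Z_i-\theta_iE_i).
\]
This is at most $-D+\sum_iw_i|Z_i|^2$.
\end{proof}

\subsection{Functional inequalities}

Define
\begin{gather*}
H=V\star\eta_a\star\lambda,\qquad f=\eta_a\star H=V^\f\star\lambda,\qquad G=|\nabla H|+a\,\eta_a\star|\lambda|,\\
P=\iint_{x\ne y}\zeta\Big(\frac{x-y}{2a}\Big)V(x-y)\,d|\lambda|\,d|\lambda|,\qquad\F=\|G\|_2^2+P+a^2,\\
U_i=\sum_{j\ne i,\ r_{ij}\le a}w_jV_{ij}.
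\end{gather*}
We write $G_1$ for the function $G$ when $\theta=1$.

\begin{lem}\label{lem:basic}
(i) If $\varphi\in C^1$ tends to zero at infinity, then $|\int\varphi\,d\lambda|\le\int[\nabla\varphi]\,G$.

(ii) For $r>0$ and $1\le p\le\infty$,
\[
\big\||\lambda|(B(\cdot,4r))\big\|_p\lesssim r^{d-1}\|\nabla V\star\eta_r\star\lambda\|_p+r^d\|\theta\mu\|_p.
\]

(iii) There is $\bar f\in\dot H^1$ with $[f]\le\bar f$ such that $\g:=[\nabla f]+\bar f/\rho+\bar f/(1+|x|)$ satisfies
\[
\|\nabla\bar f\|_2+\|\g\|_2\lesssim\|\nabla H\|_2.
\]
\end{lem}

\begin{proof}
For (i), write $\int\varphi\,d\lambda=\int\nabla\varphi\cdot\nabla H+\int(\varphi-\eta_a\star\varphi)\,d\lambda$. By \eqref{loc}, $|\varphi-\eta_a\star\varphi|\le a\,\eta_a\star[\nabla\varphi]$.

For (ii), $\eta\star\eta$ is bounded below near the origin. So $|\lambda|(B(\cdot,4r))$ is bounded by $Cr^d$ times a sum of boundedly many translates of $\eta_r\star\eta_r\star|\lambda|$. Now use $|\lambda|=\lambda+2\theta\mu$ and $\eta_r\star\lambda=-\dv(\nabla V\star\eta_r\star\lambda)$, and put the divergence on the other factor $\eta_r$.

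For (iii), take $\bar f=Ca^{-d}\mathbf 1_{B(0,2a)}\star|H|$. Note that $[\nabla f]\lesssim a^{-d}\mathbf 1_{B(0,2a)}\star|\nabla H|$, and apply Hardy's inequality.
\end{proof}

For equal weights and $\theta=1$, the next lemma is essentially the known coercivity and sharp commutator estimate \cite{Se,RS}. We prove the weighted form that we need.

\begin{lem}\label{lem:comm}
Suppose that $m_i\le\bar M$ and $\int\theta^2\,d|\nu|\lesssim1$. There is a constant $C_1$ such that $\E^\theta+C_1a^2$ is comparable to $\F$. Moreover
\[
|\D^1|\lesssim\F,\qquad\sum_iw_i\theta_i^2(a^2+U_i)\lesssim\F.
\]
\end{lem}

\begin{proof}
The function $\theta$ varies by a bounded factor on balls of radius $4a$. Hence the terms of $P$ that involve $\mu$ are $O(a^2)$. Also $V^\f(0)\sum p_i^2\lesssim a^2$. Therefore
\[
\E^\theta=\|\nabla H\|_2^2+\sum_{i\ne j}p_ip_jV^\n(x_i-x_j)+O(a^2).
\]
Lemma \ref{lem:basic}(ii) with $p=2$ and $r=a$ gives
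\[
a^2\|\eta_a\star|\lambda|\|_2^2+a^{2-d}\sum_{r_{ij}\le4a}p_ip_j\lesssim a^{2-2d}\big\||\lambda|(B(\cdot,4a))\big\|_2^2\lesssim\|\nabla H\|_2^2+a^2.
\]
Since $V\le V^\n+Ca^{2-d}$, the first assertion follows. The last assertion follows from the definition of $P$.

In $\D^1$, the kernel $V^\n$ contributes $O(P)$, and restoring the diagonal for $V^\f$ costs $O(a^2)$. What remains is
\[
2\int\nabla H\cdot\eta_a\star(u\lambda)\,dx+2\int\psi f\,d\lambda.
\]
We have $|\eta_a\star(u\lambda)+u\Delta H|\le a\|\nabla u\|_\infty\,\eta_a\star|\lambda|\lesssim G$, and
\[
-\int(u\cdot\nabla H)\Delta H=\int\nabla u:\big(\nabla H\otimes\nabla H-\tfrac12|\nabla H|^2\Id\big).
\]
So the first integral is $O(\F)$. By \eqref{psi}, $[\nabla(\psi f)]\lesssim\g$. The second integral is then $O(\F)$ by Lemma \ref{lem:basic}.
\end{proof}

We turn to the source term. For $\varphi\in C^1$, the oddness of $S$ gives
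\begin{equation}\label{LQ}
\sum_iw_is_i\varphi(x_i)=L(\varphi)+Q(\varphi),
\end{equation}
where
\[
L(\varphi)=-\int S\star(\varphi\mu)\,d\nu,\qquad Q(\varphi)=\frac12\iint_{x\ne y}(\varphi(x)-\varphi(y))S(x-y)\,d\nu\,d\nu.
\]
Write $Q=Q^\n+Q^\f$ according to $S=S^\n+S^\f$. Put
\[
\Sigma=\max_i\sum_{j\ne i,\ w_j\le w_i,\ r_{ij}\le a}w_jr_{ij}^{-\alpha}.
\]

\begin{lem}\label{lem:src}
If $m_i\le\bar M$, then
\begin{gather}
|\D^2|\lesssim\sum_iw_i\theta_i^2|s_i|(a^2+U_i)+|L(\theta f)|+|Q(\theta f)|,\label{D2}\\
|Q^\n(\varphi)|\lesssim(\Sigma+a^{d-\alpha})\int[\nabla\varphi]\,G_1.\label{Qn}
\end{gather}
If $\theta=1$, then $|L(f)|\lesssim\F$.
\end{lem}

\begin{proof}
We have $h_i-f(x_i)=-p_iV^\f(0)+\int_{y\ne x_i}V^\n(x_i-y)\,d\lambda=O(\theta_i(a^2+U_i))$. Together with \eqref{LQ} this gives \eqref{D2}.

For \eqref{Qn}, take absolute values inside the integral. By symmetry we may assume that $y$ is integrated against $\mu$, or that $x$ and $y$ are both atoms and $y$ is not the heavier one. On the support of $S^\n$ we have $|\varphi(x)-\varphi(y)|\le a\,\eta_a\star[\nabla\varphi](x)$. Now integrate first in $y$ and then in $x$.

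Finally, $\|[\nabla S\star(f\mu)]\|_2\le\|S\|_1\|[\nabla(f\mu)]\|_2\lesssim\|\g\|_2$, and Lemma \ref{lem:basic} gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Take $\theta=1$. In all three cases $\alpha<\sigma/2$. We work on the maximal subinterval of $[0,T]$ on which the solution exists and
\begin{equation}\label{bootA}
|\E_N|\le1,\qquad\int_0^tD\le1,\qquad m_i\le\bar M,\qquad\text{and, in case (a), }m_i\ge1/\bar M.
\end{equation}
Put $\Gamma=(1+D)^{1/4}$, so that $\int\Gamma^2\,dt\lesssim1$.

\step1{Mass in small balls} Let $B$ be a ball of radius $r$. We always have
\begin{equation}\label{tot}
\sum_{i\ne j}w_iw_jV_{ij}\le\E_N+2\|V\star\mu\|_\infty\lesssim1.
\end{equation}
If $\J=\Id$, Lemma \ref{lem:vir} with $K=V$, $\chi_i=1$ and $v_i=u(x_i)+E_i$ gives in addition
\begin{equation}\label{line}
\sum_{i\ne j,\ x_i,x_j\in B}w_iw_jV_{ij}\lesssim\Gamma^2r.
\end{equation}
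For either type of $\J$ it follows that $\sum_{i\ne j,\,x_i,x_j\in B}w_iw_j\lesssim\Gamma^2r^\sigma$.

Let $I_i$ be the set of all $j\ne i$ in case (a). In the other cases let it be the set of $j\ne i$ with $w_j\le w_i$. For $j\in I_i$ we have $w_j^2\lesssim w_iw_j$. Expanding the square therefore gives $\sum_{j\in I_i,\,r_{ij}\le r}w_j\lesssim\Gamma r^{\sigma/2}$. Summing over dyadic shells, and applying the bound to the heaviest particle of $B$, we obtain
\begin{equation}\label{mass}
\sum_{j\in I_i,\ r_{ij}\le r}w_jr_{ij}^{-\alpha}\lesssim\Gamma r^{\sigma/2-\alpha},\qquad\mu_N(B)\lesssim\Gamma r^{\sigma/2}+N^{-1}.
\end{equation}
In particular $\Sigma\lesssim\Gamma$, and $|Q^\n(f)|\lesssim\Gamma\F$ by \eqref{Qn}.

\step2{The term $Q^\f(f)$} We have $Q^\f(f)=\int fg\,d\nu$ with $g=S^\f\star\nu$. Fix $\beta\in(\alpha,\sigma/2)$, and note that $0<\beta<d-2$. Put $\Pi=(a^2+|\cdot|^2)^{-\beta/2}\star|\nu|$. Then $[g]\lesssim\Pi$, and $\Pi\lesssim\Gamma$ by \eqref{mass}. Since
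\[
-\Delta(a^2+|x|^2)^{-\beta/2}\ge\beta(d-2-\beta)(a^2+|x|^2)^{-\beta/2-1},
\]
the Cauchy--Schwarz inequality gives $[\nabla g]^2\lesssim\Pi\,(-\Delta\Pi)$. For $\varphi\in C_c^\infty$ we have Picone's identity
\[
\int\varphi^2\,\frac{-\Delta\Pi}\Pi=\int|\nabla\varphi|^2-\int|\nabla\varphi-\varphi\nabla\log\Pi|^2.
\]
By density and Fatou's lemma, $\|\bar f\,[\nabla g]\|_2\lesssim\Gamma\|\nabla\bar f\|_2$. Lemma \ref{lem:basic} now yields $|Q^\f(f)|\lesssim\Gamma\F$.

\step3{The three-body term} In cases (a) and (b) we have $|s_i|\lesssim\Gamma$. So $\sum w_i|s_i|(a^2+U_i)\lesssim\Gamma\F$.

In case (c) put $r_0=N^{-1/\alpha}\le a$. By \eqref{mass}, the particles in $I_i$ and the particles at distance more than $r_0$ from $x_i$ contribute $O(\Gamma)$ to $s_i$. It remains to bound
\[
\sum_kw_k\sum_{i\in I_k,\ r_{ik}\le r_0}w_ir_{ik}^{-\alpha}\Big(a^2+\sum_{j\ne i,\ r_{ij}\le a}w_jV_{ij}\Big).
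\]
The term $a^2$ contributes $O(\Gamma a^2)$.

If $r_{ij}>2r_{ik}$, then $j\ne k$, $r_{jk}\le2a$ and $V_{ij}\lesssim V_{jk}$. Summing first over $i$ bounds these terms by $C\Gamma P$.

If $r_{ij}\le2r_{ik}$ and $r/2<r_{ik}\le r$, then $x_i,x_j\in\bar B(x_k,3r)$. Summing \eqref{line} over $r=2^{-l}r_0$, $l\ge0$, bounds these terms by $C\Gamma^2r_0^{1-\alpha}$.

\step4{Conclusion} Proposition \ref{prop:der} and Lemmas \ref{lem:comm} and \ref{lem:src} give
\[
\frac d{dt}\E_N+D\lesssim\Gamma^2(\F+N^{-\gamma}).
\]
By Gr\"onwall's lemma,
\[
\sup_t\F+\int D\,dt\lesssim|\E_N(0)|+N^{-\gamma}\to0.
\]
This improves the first two bounds in \eqref{bootA}.

For the weights, split $S$ with the cutoff $\zeta(\cdot/r)$, $r<1$. By \eqref{mass} and Lemma \ref{lem:basic}(i),
\[
|s_i|\le C\Gamma r^{\sigma/2-\alpha}+C_r\F^{1/2}.
\]
This holds for all $i$ in case (a), and for a heaviest particle in the other cases. Choose $r$ small and then $N$ large, so that the time integral of the right side is at most $\frac12\log2$. By \eqref{err}, applied to $\log m_i$ or to $\log\max_im_i$, the bounds on the weights improve too.

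Collisions are excluded by \eqref{tot} in case (a), and by Proposition \ref{prop:ode} otherwise. Thus \eqref{bootA} holds on $[0,T]$, and the energy estimate follows. Finally $|\int\varphi\,d\nu|\le C_\varphi\F^{1/2}$ for $\varphi\in C^1_c$, which gives the weak convergence.\qed

\section{The full range in dimension three}

We now assume the hypotheses of Theorem \ref{thm:B}, with $N$ large. The particle flow is global by Proposition \ref{prop:ode}. Since (\textbf{H1}-ii) persists when $\alpha$ increases, we may assume $2<\alpha<3$. Indeed, if $\alpha\le2$ we replace it by a number slightly above $2$ and decrease $\kappa$.

Put $\Nn(t)=a^{-1}\|G_1(t)\|_\infty$, a continuous function of $t$. By Lemma \ref{lem:basic},
\begin{equation}\label{Nn}
\Big|\int\varphi\,d\nu\Big|\le a\Nn\,\|[\nabla\varphi]\|_1,\qquad\eta_a\star|\nu|\le\Nn\lesssim1+a^{-1}\|\nabla V\star\eta_a\star\nu\|_\infty.
\end{equation}
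Fix a ball $B_0=B(0,R_0)$ containing the supports of the $\mu(t)$ and the unit balls around all $\bar x_i(t)$, $t\le T$. Put $\zeta_0=\zeta(\cdot/R_0)$.

\subsection{Separation and the initial layer}

\begin{lem}\label{lem:sep}
Let $\log N\le n\le a^{-(3-\alpha)/63}$, and suppose that $\Nn\le n$ on $[0,t_*]$, with $t_*\le T$. Then for $0<t\le t_*$, with constants independent of $n$,
\begin{gather}
\min_{i\ne j}r_{ij}\ge n^{-18}at^{1/3},\qquad|E_i|\le n^{60}at^{-\alpha/3},\qquad|s_i|+\Sigma\le n^{60}a^{3-\alpha}t^{-\alpha/3},\label{sep}\\
|x_i-\bar x_i|\lesssim n^{60}a,\qquad|m_i-\bar m_i|\lesssim n^{60}a^{3-\alpha},\label{traj}\\
|Q(\varphi)|\le at^{-\alpha/3}\|[\nabla\varphi]\|_1\qquad\text{for }\varphi\in C_c^1.\label{Q}
\end{gather}
In particular $1/\bar M\le m_i\le\bar M$ and $x_i\in B_0$.
\end{lem}

\begin{proof}
We may assume $1/\bar M\le m_i\le\bar M$ on $[0,t_*]$. Indeed \eqref{traj} strictly improves these bounds, so a continuity argument removes the assumption. Every ball of radius $4a$ then contains $O(n)$ particles.

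\step1{Pointwise bounds} Let $Y=\max\{1,a/\min r_{ij}\}$, and let $v_i$ be as in Lemma \ref{lem:vir} with $K=V^\n$. We have $|\nabla V^\f\star\nu|\le na$. By \eqref{Nn}, $|S^\f\star\nu|\lesssim na^{3-\alpha}$. Hence
\begin{equation}\label{crude}
|E_i-v_i|\lesssim na,\qquad|v_i|\lesssim naY^2,\qquad|s_i|+\Sigma\lesssim na^{3-\alpha}Y^\alpha.
\end{equation}

\step2{A microscopic energy} For a characteristic $z$, put
\[
\xi_i=\frac{x_i-z}a,\qquad\zeta_i=\zeta(\xi_i),\qquad e_z=\sum_{i\ne j}\zeta_i\zeta_jm_im_jW(\xi_i-\xi_j),
\]
where $W(\xi)=aV^\n(a\xi)$ does not depend on $N$. Then $e_z\lesssim n^2Y$. Choosing $z$ through a member of a closest pair shows that $Y\lesssim1+\sup_ze_z$.

Let $\hat v_i=v_i/a=-\sum_{j\ne i}m_j\nabla W(\xi_i-\xi_j)$. For $|\xi_i|\le2$ we have $\dot\xi_i=\hat v_i+O(n)$ and
\[
\nabla_{\xi_i}e_z=-2m_i\zeta_i^2\hat v_i+O(nY),
\]
because $|\zeta_i-\zeta_j||\nabla W(\xi_i-\xi_j)|\lesssim Y$. For the other $i$ this gradient vanishes. Using \eqref{crude} for the variation of the weights, we get
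\begin{equation}\label{ez}
\dot e_z\le-2\sum_im_i\zeta_i^2|\hat v_i|^2+Cn^3Y^3+Cn^3a^{3-\alpha}Y^4.
\end{equation}

Suppose that, at some time, $e_z=\sup_{z'}e_{z'}\ge n^{16}$. Then $Y\gtrsim n^{14}$ and $e_z\gtrsim Y$. So some pair satisfies $\zeta_k\zeta_l/|\xi_k-\xi_l|\gtrsim Y/n^2$. In particular $r_{kl}\le c_0a$. Lemma \ref{lem:vir} with $\chi_i=\zeta_i$ and $B=\bar B(x_k,r_{kl})$ gives
\[
\frac{Y^2}{n^4}\lesssim\frac{\zeta_k}{|\xi_k-\xi_l|^2}\lesssim\sum_im_i\zeta_i|\hat v_i|+n^2Y.
\]
The last term is negligible. By the Cauchy--Schwarz inequality, $\sum m_i\zeta_i^2|\hat v_i|^2\gtrsim n^{-9}Y^4$. This dominates both errors in \eqref{ez}, so $\dot e_z\le-n^{-18}e_z^4$.

Now compare with the barrier $A(t)=n^{17}t^{-1/3}$. It exceeds $n^{16}$ on $(0,T]$, and $\dot A=-\frac13n^{-51}A^4$. The function $e_z(t)$ is continuous in $(t,z(0))$ and vanishes for large $|z(0)|$. If it reached $A$ for some $z$, then at the first such time we would have $\dot e_z\ge\dot A$, contradicting the last inequality. Hence $Y\le n^{18}t^{-1/3}$.

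With \eqref{crude} this proves \eqref{sep}. Since $t^{-\alpha/3}$ is integrable, \eqref{traj} follows from \eqref{err} and Gr\"onwall's lemma.

\step3{The bound on $Q$} By \eqref{Qn} and \eqref{sep},
\[
|Q^\n(\varphi)|\lesssim n^{61}a^{4-\alpha}t^{-\alpha/3}\|[\nabla\varphi]\|_1.
\]
For $Q^\f$, put $k(x,y)=(\varphi(x)-\varphi(y))S^\f(x-y)$. The supremum of $|\nabla_x\nabla_yk|$ over $B(x,a)\times B(y,a)$ is at most
\[
C(a+|x-y|)^{-\alpha-1}\Big([\nabla\varphi](x)+[\nabla\varphi](y)+\int_0^1[\nabla\varphi](y+s(x-y))\,ds\Big).
\]
Its integral over $(x,y)$ is $O(a^{2-\alpha}\|[\nabla\varphi]\|_1)$. Applying \eqref{Nn} in each variable gives $|Q^\f(\varphi)|\lesssim n^2a^{4-\alpha}\|[\nabla\varphi]\|_1$. As $n^{63}a^{3-\alpha}\le1$, \eqref{Q} follows.
\end{proof}

The initial energy may be arbitrarily large. We therefore wait for a short time before using it.

\begin{lem}\label{lem:layer}
Let $\e_0$ be small, $n_0=N^{2\e_0}$ and $\tau=n_0^{-183/(3-\alpha)}$. Then $\Nn\le n_0$ on $[0,\tau]$.
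\end{lem}

\begin{proof}
By \eqref{init} and \eqref{Nn}, $\Nn(0)\lesssim N^{\e_0}$. Suppose that $\Nn\le n_0$ on $[0,t]$, with $t\le\tau$. Fix $x\in\R^3$ and $1\le k\le3$, and solve backward in time
\[
\partial_s\varphi_s+u\cdot\nabla\varphi_s+\phi\varphi_s=0,\qquad\varphi_t=\zeta_0\,(\partial_kV\star\eta_a)(x-\cdot).
\]
The solution is $C^1$ and is supported in a fixed ball. If $z$ is the characteristic with $z(t)=x$, then $|\varphi_s|+|\nabla\varphi_s|\lesssim1+(a+|\cdot-z(s)|)^{-3}$. Thus $\|[\varphi_s]\|_1+\|[\nabla\varphi_s]\|_1\lesssim\log N$.

By \eqref{err} and \eqref{LQ},
\[
\frac d{ds}\int\varphi_s\,d\nu=\sum_iw_i\nabla\varphi_s(x_i)\cdot E_i+L(\varphi_s)+Q(\varphi_s).
\]
By \eqref{loc}, \eqref{Nn} and Lemma \ref{lem:sep}, the right side is $O(n_0^{61}as^{-\alpha/3}\log N)$. Since $n_0^{61}\tau^{1-\alpha/3}=1$, its integral is $O(a\log N)$. The initial term is $O(N^{\e_0}a\log N)$. So $\Nn(t)\lesssim N^{\e_0}\log N$, which is less than $n_0$. The lemma follows by continuity.
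\end{proof}

\subsection{The localized energy}

Fix $\e>0$ with $11\e\le(3-\alpha)/63$ and $220\e<\kappa$. Use the weight \eqref{theta} with
\[
b=\frac{3-\e}2,\qquad\ell=a^{1-6\e},\qquad\text{and put}\qquad n=a^{-11\e}.
\]
Write $\F_z$ for the corresponding $\F$, and $\F_*=\sup_z\F_z$. For fixed $N$, $\F_z(t)$ is continuous in $(t,z(0))$ and tends to $a^2$ as $z(0)\to\infty$, uniformly in $t$. So $\F_*$ is continuous.

Since $2b<3$, $\theta$ is bounded in $L^2(3B_0)$ uniformly in $z$ and $N$. Lemma \ref{lem:basic}(iii) therefore gives
\begin{equation}\label{L1}
\|[\nabla(\zeta_0\theta f)]\|_1\lesssim\|\theta\|_{L^2(3B_0)}\|\g\|_2\lesssim\|\nabla H\|_2.
\end{equation}

\begin{lem}\label{lem:start}
If $\e_0$ is small enough in terms of $\alpha$ and $\e$, then $n_0\le n$ and $\F_*(\tau)\le a^{2-\e/2}$.
\end{lem}

\begin{proof}
At time $\tau$ we have $\Nn\le n_0$, and $\nu$ is supported in $B_0$. Hence $\int\theta^2d|\nu|\lesssim n_0$ and $\|\eta_a\star|\lambda|\|_2\lesssim n_0$. By \eqref{Nn} and \eqref{L1},
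\[
\|\nabla H\|_2^2=\int\zeta_0\theta f\,d\nu\lesssim n_0a\|\nabla H\|_2.
\]
By \eqref{sep}, $P\lesssim n_0^{20}\tau^{-1/3}a^2$. Altogether $\F_*(\tau)\lesssim N^{C(\alpha)\e_0}a^2$.
\end{proof}

\begin{lem}\label{lem:down}
If $\F_*(t)\le a^{2-\e}$, then $\Nn(t)\le n$ and, for $a\le r\le\ell$,
\begin{equation}\label{morrey}
\mu_N(B(x,r))\lesssim r^3+r^{1/2}a^{5/2-10\e}.
\end{equation}
In particular $\mu_N(B(x,\ell))\lesssim\ell^3$.
\end{lem}

\begin{proof}
The choice of exponents gives
\begin{equation}\label{exp}
\ell^{2b}a^{2-\e}\le a^{5-20\e}\le n^2a^5.
\end{equation}
Take the characteristic with $z(t)=x$, and apply Lemma \ref{lem:basic}(i) to the components of $\varphi=\rho^b\,(\nabla V\star\eta_r)(x-\cdot)$. This function tends to zero at infinity, and $[\nabla\varphi]\lesssim\rho^b(r+|\cdot-x|)^{-3}$. Since $2b<3$, the $L^2$ norm of this bound is $O(\ell^br^{-3/2})$. Thus
\[
\|\nabla V\star\eta_r\star\nu\|_\infty\lesssim r^{-3/2}a^{5/2-10\e}.
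\]
For $r=a$, \eqref{Nn} gives $\Nn\lesssim a^{-10\e}$. Lemma \ref{lem:basic}(ii) with $\theta=1$ and $p=\infty$ gives \eqref{morrey}.
\end{proof}

The next estimate is the core of the proof.

\begin{prop}\label{prop:key}
Suppose that $\F_*\le a^{2-\e}$ on $[\tau,t_*]$, with $t_*\le T$. Then on this interval, for every characteristic $z$, Lemma \ref{lem:comm} applies and
\[
\frac d{dt}\E^\theta\lesssim t^{-\alpha/3}\F_z.
\]
\end{prop}

\begin{proof}
By Lemmas \ref{lem:layer} and \ref{lem:down}, $\Nn\le n$ on $[0,t_*]$. So Lemma \ref{lem:sep} applies. Since $\mu_N(B(x,\ell))\lesssim\ell^3$ and $\nu$ is supported in $B_0$, we have $\int\theta^2d|\nu|\lesssim1$. Thus Lemma \ref{lem:comm} applies, and $|\D^1|\lesssim\F$, where $\F=\F_z$. We estimate the other terms of Proposition \ref{prop:der}. Write $\rho_i=\rho(x_i)$.

\step1{The source} By \eqref{sep}, $|s_i|\le t^{-\alpha/3}$. So the first term in \eqref{D2} is $O(t^{-\alpha/3}\F)$. By \eqref{Q} and \eqref{L1},
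\[
|Q(\theta f)|=|Q(\zeta_0\theta f)|\lesssim at^{-\alpha/3}\F^{1/2}\le t^{-\alpha/3}\F.
\]
Next, $L(\theta f)=-\int\varphi\,d\lambda$ with $\varphi=\rho^b\,S\star(\theta f\mu)$. We have $[\nabla(\theta f\mu)]\lesssim\rho^{-b}\g$ and $[\theta f\mu]\lesssim\rho^{1-b}\g$. Using $\rho(x)\le\rho(y)+|x-y|$ and $|S(x)|\lesssim|x|^{-3}$, we find
\[
[\nabla\varphi](x)\lesssim\int|S(x-y)|\Big(1+\frac{\rho(x)^b}{\rho(y)^b}\Big)\g(y)\,dy\lesssim|S|\star\g(x)+I_b(\rho^{-b}\g)(x).
\]
By \eqref{hardy} and Lemma \ref{lem:basic}, $|L(\theta f)|\lesssim\F$. Hence $|\D^2|\lesssim t^{-\alpha/3}\F$.

\step2{The flux at distances above $a$} Put $Z^\f(x)=\int k_{V^\f}(x,y)\,d\lambda(y)$. We have $|k_{V^\n}(x,y)|\lesssim V(x-y)\mathbf 1_{|x-y|\le a}/\rho(x)$. The diagonal term $p_ik_{V^\f}(x_i,x_i)$ is $O(\theta_ia^2/\rho_i)$. Therefore
\begin{equation}\label{Z}
|Z_i|\lesssim|Z^\f(x_i)|+\theta_i(a^2+U_i)/\rho_i.
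\end{equation}
Since $1<b<2$, we have $\rho(y)^{b-1}\le\rho(x)^{b-1}+|x-y|^{b-1}$ and
\[
|\rho(y)^b-\rho(x)^b|\lesssim|x-y|\big(\rho(x)^{b-1}+|x-y|^{b-1}\big).
\]
Differentiating $k_{V^\f}$ in $y$ and applying Lemma \ref{lem:basic}(i) gives
\[
|Z^\f(x)|\lesssim\int\Big(\frac1{\rho(x)(a+|x-y|)^2}+\frac1{\rho(x)^b(a+|x-y|)^{3-b}}\Big)G(y)\,dy.
\]

The part with $|x-y|>\ell$ is at most $C(\rho^{-1}I_1G+\rho^{-b}I_bG)(x')$, for every $x'\in B(x,\ell/2)$. Square this, average over $x'$, and use $\mu_N(B(x',\ell))\lesssim\ell^3$ and \eqref{hardy}. The squared $L^2(\mu_N)$ norm of this part is then $O(\|G\|_2^2)$.

In the part with $|x-y|\le\ell$, the kernel is at most $C\ell^{-1}(a+|x-y|)^{-2}$. By the Cauchy--Schwarz inequality, the square of this part is at most
\[
C\ell^{-5/3}\int_{B(x,\ell)}(a+|x-y|)^{-4/3}G(y)^2\,dy.
\]
A dyadic summation of \eqref{morrey} gives
\[
\int_{B(y,\ell)}(a+|x-y|)^{-4/3}\,d\mu_N(x)\lesssim\ell^{5/3}+a^{5/3-10\e}=2\ell^{5/3}.
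\]
Consequently $\sum_iw_i|Z^\f(x_i)|^2\lesssim\F$.

\step3{The flux at distances below $a$} Put $\hat D=D/a^{2-\e}$ and
\[
\Gamma_i=na^2(\rho_i/\ell)(1+\hat D)^{1/4}.
\]
Apply Lemma \ref{lem:vir} with $K=V^\n$, $\chi_j=\zeta((x_j-x_i)/a)$ and $B=\bar B(x_i,r)$, where $r\le c_0a$. This gives
\[
\frac1{r^2}\sum_{\substack{j\ne k\\x_j,x_k\in B}}w_jw_k\lesssim\sum_{r_{ij}\le2a}w_j|v_j|+\frac1a\sum_{r_{ij}\le3a}w_jU_j.
\]
To bound the last term, use the energy centred at the characteristic through $x_i$. By \eqref{exp}, the term is $O(a^{-1}\ell^{2b}\F_*)=O(n^2a^4)$. By \eqref{crude}, the Cauchy--Schwarz inequality and \eqref{exp}, the first term on the right is at most
\[
Cn^2a^4+C(na^3\rho_i^{2b}D)^{1/2}\lesssim n^2a^4\big(1+(\rho_i/\ell)^b\hat D^{1/2}\big)\lesssim\Gamma_i^2.
\]

The weights are comparable to $1/N$. So if $\bar B(x_i,r)$ contains $k\ge1$ other particles, then $k/N\lesssim\Gamma_ir$. This remains true for $c_0a\le r\le a$, since $k\lesssim n$. Thus the $k$-th nearest neighbour within distance $a$ is at distance at least $ck/(N\Gamma_i)$, and $U_i\lesssim\Gamma_i\log N$.

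Since $na^2/\ell^2=a^\e$ and $\rho_i\ge\ell$, it follows that
\[
(a^2+U_i)/\rho_i^2\lesssim a^\e(1+\hat D)\log N.
\]
By Lemma \ref{lem:comm} and $\F\le a^{2-\e}$,
\[
\sum_iw_i\theta_i^2\frac{(a^2+U_i)^2}{\rho_i^2}\lesssim a^\e(1+\hat D)\,\F\log N\le a^\e(\F+D)\log N.
\]
With \eqref{Z} and Step 2, we obtain $\sum_iw_i|Z_i|^2\le C\F+D$ for large $N$. The term $D$ is absorbed by the left side in Proposition \ref{prop:der}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:B}.} Let $t_*\le T$ be maximal such that $\F_*\le a^{2-\e}$ on $[\tau,t_*]$. Proposition \ref{prop:key}, Lemma \ref{lem:start} and Gr\"onwall's lemma give $\F_*\lesssim a^{2-\e/2}$ on this interval. Hence $t_*=T$, and $\Nn\le n$ on $[0,T]$.

Since $n^{60}=N^{220\e}$ and $220\e<\kappa$, Lemma \ref{lem:sep} gives the bounds on positions, weights and separation. The bound on the field is contained in $\Nn\le n$. The bound on $W_1$ follows from \eqref{Nn}, because $\nu$ is supported in $B_0$.

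Finally take $\theta=1$. Lemmas \ref{lem:comm} and \ref{lem:src}, together with \eqref{sep}, \eqref{Q} and \eqref{L1} (which also holds for $\theta=1$), give
\[
\frac d{dt}\E_N\lesssim t^{-\alpha/3}(\E_N+C_1a^2)\qquad\text{on }(0,T].
\]
This yields the energy estimate.\qed

\subsection{Independent initial data}

\begin{prop}\label{prop:iid}
Let $d=3$. Let $(x_i^0,\tilde m_i)$ be independent and identically distributed, with $\tilde m_i\in[1/M,M]$ and $\mathbb E[\tilde m_1\varphi(x_1^0)]=\int\varphi\mu_0$ for all bounded measurable $\varphi$. Put $m_i^0=N\tilde m_i/\sum_{j\le N}\tilde m_j$. Then, almost surely, \eqref{init} holds for every $\e_0>0$ and all large $N$.
\end{prop}

\begin{proof}
The law of $x_1^0$ has a density bounded by $M\mu_0$. For fixed $x$, the variables $\tilde m_i(\nabla V\star\eta_a)(x-x_i^0)$ are $O(a^{-2})$ and have variance $O(a^{-1})$. By Bernstein's inequality, their average is within $a\log^2N$ of $\nabla V\star\eta_a\star\mu_0(x)$, except with probability $Ce^{-c\log^2N}$.

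Take a union bound over a grid of mesh $a^4$ in $B(0,N)$. Both fields have Lipschitz constant $O(a^{-3})$, and both are $O(N^{-2})$ outside this ball. Also $\frac1N\sum\tilde m_j=1+O(a)$ except with probability $Ce^{-cN^{1/3}}$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Counterexamples}

We prove Proposition \ref{prop:C}. Write $x=(x^1,x')$.

\medskip\noindent\textit{Proof of (i).} After a rotation, $\J e_1=0$. Then the first coordinate of every particle is constant in time.

Fix $p\in(1/\alpha,2/(d-2))$. For even $N$ put
\[
R=N^{-p},\qquad k=2\lfloor\log N\rfloor,\qquad r=(kN^{-2})^{1/(d-2)}.
\]
Then $r\le R/(4k)$ for large $N$. Choose a sequence $N_j$ of large even integers so sparse that $4R_{j+1}<r_j$. Take $\chi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,3]$, and set
\[
S(x)=\frac{x^1}{|x|}\sum_jR_j^{-\alpha}\chi(|x|/R_j).
\]
This kernel satisfies (\textbf{H1}-ii) and is supported in $B(0,1)$. For fixed $N$, each $S(x_i-x_j)$ either vanishes or is bounded by $C|x_i^1-x_j^1|^{-\alpha}$. So the flow is global by Proposition \ref{prop:ode}.

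Let $\mu_0$ be radial and supported in $B(0,1)$. For $N=N_j$, give all particles weight one and place them as follows:
\begin{itemize}
\item two \emph{receivers} at $3e_1$ and $(3+r)e_1$;
\item $k$ \emph{donors} at $(3-2R-lR/(4k))e_1$, $1\le l\le k$;
\item $(N-k-2)/2$ independent samples of $\mu_0$, together with their images under $(x^1,x')\mapsto(x^1,-x')$.
\end{itemize}
The interaction energy of the first $k+2$ particles is $O(k^{-1}+N^{-2}k^dR^{2-d})$, which tends to zero. The mirror pairs contribute $O(1/N)$ in expectation, because $|x'|^{2-d}$ is locally integrable. Hence $\mathbb E\,\E_N(0)\to0$. As $\E_N\ge-C_1a^2$, we can choose realizations with $\E_N(0)\to0$.

The dynamics preserves the mirror symmetry, so receivers and donors stay at rest. They exchange no weight with the samples, nor within their own group. The two receivers keep equal weights, and their total mass $w$ solves
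\[
\dot w=R^{-\alpha}w\Big(\frac{k+2}N-w\Big),\qquad w(0)=\frac2N.
\]
The logistic rate is $(k+2)N^{p\alpha-1}$, and $p\alpha>1$. So for fixed $t>0$ and large $N$ we have $w(t)\ge k/(2N)$. Therefore $\E_N(t)\ge ck^2N^{-2}r^{2-d}-C=ck-C\to\infty$.\qed

\medskip\noindent\textit{Proof of (ii).} The particles are at rest. Take $S(x)=x^1|x|^{-\alpha-1}\zeta(x)$ and any $\mu_0$ satisfying (\textbf{H2}). Fix $\delta\in(d-3,\alpha-2)$. For small $h$ consider the lattice
\[
\Lambda=h\mathbb Z\times h^{\delta/(d-1)}\mathbb Z^{d-1},
\]
whose cells have volume $\omega=h^{1+\delta}$. Put particles at the points of $\Lambda$ where $\mu_0>0$, with $w_i^0$ proportional to $\mu_0(x_i)$. Then $N$ is comparable to $1/\omega$, and the $m_i^0$ are bounded.

Separating the points on the first axis from the others, we get for $1\le s<d$ and $r\le2$
\[
\omega\sum_{z\in\Lambda,\ 0<|z|\le r}|z|^{-s}\lesssim h^{1+\delta-s}\sum_{l\le2/h}l^{-s}+\big(r+h^{\delta/(d-1)}\big)^{d-s}.
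\]
With $s=d-2$, this shows that close pairs carry uniformly small energy. So $\E_N(0)\to0$ by convergence of Riemann sums. With $s=\alpha-1>1$, and using that $S$ is odd and $\mu_0$ is Lipschitz, it gives
\[
\Big|\sum_{i\ne j}w_i^0S(x_j-x_i)\Big|\lesssim A_h:=h^{\delta+2-\alpha}\to\infty\qquad\text{for each }j.
\]

We use the relative entropy, as in Volterra's first integral for antisymmetric Lotka--Volterra systems:
\[
\frac d{dt}\sum_iw_i^0\log\frac{w_i^0}{w_i}=\sum_jw_j\sum_{i\ne j}w_i^0S(x_j-x_i)\lesssim A_h.
\]
By Pinsker's inequality, $\sum_i|w_i-w_i^0|\lesssim(A_ht)^{1/2}$. Fix a ball on which $\mu_0$ is bounded below, and let $c_1>0$ be a small constant. For $t\le c_1/A_h$, nine tenths of the particles in this ball have $w_i\ge w_i^0/2$. So at least $c/\omega$ pairs at distance $h$ have both weights at least $c\omega$. Now
\[
\frac d{dt}\int x^1\,d\mu_N=\frac12\sum_{i\ne j}w_iw_j(x_i^1-x_j^1)S(x_i-x_j).
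\]
All terms of this sum are nonnegative. For $t\le c_1/A_h$ the sum is at least $c\,\omega h^{1-\alpha}=cA_h$. Hence, for every $t>0$,
\[
\liminf_{N\to\infty}\int x^1\,d\mu_N(t)\ge\int x^1\mu_0+cc_1.
\]
The first moment of $\mu(t)$ is continuous in $t$, and all supports lie in a fixed ball. So weak convergence fails for all small $t>0$.\qed

\end{document}
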